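# A determinantal proof that twisted $\mathcal W(\mathfrak{gl}_r)$-modes form Airy structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borot, Kramer and Schüler constructed Airy structures from modules of $\mathcal W(\mathfrak{gl}_r)$ at self-dual level, twisted by permutations with any number of cycles. We give a short proof of their theorem, including general dilaton shifts and changes of polarisation, that uses only Wick's formula and linear algebra. The subalgebra condition was previously obtained from highest weight modules. We read it off from a quadratic commutation relation, which comes from a determinant built from two companion matrices. The degree one condition follows from the valuation of a Vandermonde determinant. We then deduce the symmetry of topological recursion on admissible singular curves.

## 1 Introduction

An Airy structure, in the sense of Kontsevich and Soibelman [KS18], is a family of differential operators subject to two conditions. The first says that their linear terms form a basis of the derivatives. The second says that their commutators are $\hbar$ times elements of the left ideal they generate. Such a family annihilates a unique normalised partition function, and this accounts for the symmetry of the correlators of topological recursion.

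The main theorem of Borot, Kramer and Schüler [BKS24, Theorem 2.11, extended in Theorem 2.14] produces Airy structures from twisted modes of $\mathcal W(\mathfrak{gl}_r)$. For the first condition, they invert the linear terms and estimate the orders of both the map and its inverse, with a separate argument when one cycle is not shifted. For the second, they invoke [BBCCN24, Theorem 3.16]. That result rests on the strong generation of the $\mathcal W$-algebra [FL88, AM17] and on the construction of a highest weight module for each partition of $r$. The proof in [BBKN25, Section 2.2] likewise identifies the ideal with the annihilator of a vector, and the recent work [BBD26] starts from the same construction. We know of no proof that avoids this representation theory.

We give such a proof here. The theorem is stated in Section 2 and proved in Section 3, without any result on vertex algebras or their modules. To each descending partition $\lambda$ we attach a unipotent matrix $\Phi$ of size $(r+1)^2$, defined by the determinant (3.3). Its inverse removes the pole on the diagonal from the product of two generating fields, and it preserves the pole orders at the origin prescribed by $\lambda$. These two facts give the subalgebra condition. The degree one condition reduces to the invertibility of one $r\times r$ matrix over a valuation ring, and the unshifted case needs no separate treatment. In Section 4 we recover the application to singular spectral curves [BKS24, Theorem 5.23]. We do not revisit the necessary conditions or the genus zero results of [BKS24].

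Several ingredients come from earlier work.

- The description of twisted fields by Wick's formula is used in [BM13] and [BKS24, Section 4]. Formula (3.2) for the linear terms is in [BKS24, Section 3.1]. Our Section 4 is the argument of [BKS24, Part II], shortened by Lemma 3.1.
- Deriving quadratic commutation relations from bilocal fields that are regular on the diagonal is an idea of Lukyanov [Luk88] and Procházka [Pro15].
- The ring $R$ of Section 3.2.2 is modelled on the functions on the two-particle Calogero–Moser space [Wil98]. For the link between Calogero systems and products of Miura operators, see [GR22].
- Rescaled companion matrices, and the pole bound for characteristic polynomials with nilpotent residue, are known from the parabolic Hitchin map [BK18]. Determinants of Lax matrices were used to obtain loop equations in [BE09, BEM18].

What we believe to be new is the use of (3.3) to construct a bilocal field adapted to each partition, and the proof that results.

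### Notation

We write $[n]=\{1,\dots,n\}$ and $\mathbb N^*=\{1,2,\dots\}$, and $\mathrm e_i$ for the $i$th elementary symmetric polynomial. A partition $\lambda$ of $r$ is *descending* if $\lambda_1\ge\lambda_2\ge\cdots$. Exponents denote repeated parts, and zero parts are discarded. We cut $[r]$ into consecutive *blocks* of sizes $\lambda_1,\lambda_2,\dots$, and let $\lambda(i)$ be the number of the block containing $i$. We set $\lambda(0)=0$ and
$$I_\lambda=\{(i,k)\in[r]\times\mathbb Z \;:\; k+\lambda(i)>0\}.$$

## 2 Airy structures from twisted currents

### 2.1 Preliminaries on Airy structures

Let $A=[d]\times\mathbb N^*$, and take a variable $x_{\mathbf a}=x^\mu_n$ for each $\mathbf a=(\mu,n)\in A$. Given $Q_1,\dots,Q_d\in\mathbb C$, put
$$J^\mu_n=\hbar\,\partial_{x^\mu_n},\qquad J^\mu_{-n}=n\,x^\mu_n\quad(n>0),\qquad J^\mu_0=\hbar^{1/2}Q_\mu .$$
These operators and $\hbar^{1/2}$ have degree one, and $\mathcal O(2)$ stands for terms of degree at least two.

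The completed Weyl algebra $\widehat{\mathcal D}$ consists of the series of normally ordered monomials in which, for each $m$, all but finitely many monomials contain some $J^\mu_n$ with $n>m$. The series in which every monomial does so form a left ideal $\widehat{\mathcal D}_m$. These ideals define a complete topology, in which multiplication by a fixed element on either side is continuous. A family is *filtered* if each $\widehat{\mathcal D}_m$ contains all but finitely many of its members. A filtered family can be summed in any order.

**Definition 2.1.** A filtered family $(H_\alpha)_{\alpha\in I}$ is an *Airy structure* if it satisfies the following two conditions.

- *Degree one condition.* We have $H_\alpha=\sum_{\mathbf a}\mathcal M_{\alpha\mathbf a}\,\hbar\partial_{x_{\mathbf a}}+\mathcal O(2)$, where $\mathcal M$ is the matrix of an isomorphism $\bigoplus_A\mathbb C\to\bigoplus_I\mathbb C$.
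- *Subalgebra condition.* We have $[H_\alpha,H_\beta]=\hbar\sum_{\delta\in I}f^\delta_{\alpha\beta}H_\delta$, where $(f^\delta_{\alpha\beta})_{\alpha,\beta}$ is a filtered family for each $\delta$.

Both $\mathcal M$ and its inverse $\mathcal N$ have finitely many non-zero entries in each column. Hence the operators $\tilde H_{\mathbf a}=\sum_\alpha\mathcal N_{\mathbf a\alpha}H_\alpha=\hbar\partial_{x_{\mathbf a}}+\mathcal O(2)$ form a filtered family. They satisfy the subalgebra condition with coefficients $\sum\mathcal N_{\mathbf a\alpha}\mathcal N_{\mathbf b\beta}f^\delta_{\alpha\beta}\mathcal M_{\delta\mathbf c}$. This is the normal form required in [BKS24, Definition 2.3]. The filtration condition on $f$ there must be read with the upper index fixed, since already the Virasoro relations have infinitely many non-zero scalar structure constants.

### 2.2 Preliminaries on the twisted modes

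Let $\sigma\in\mathfrak S_r$ have cycles of lengths $r_1,\dots,r_d$. The $d$ covers $x=z^{r_\mu}$ have $r$ sheets in total. We label the sheets by $a\in[r]$, cycle after cycle. Sheet $a$ belongs to a cycle $\mu=\mu(a)$ and carries a root $z_a(x)$ of $z^{r_\mu}=x$. The twisted currents and their propagator are
$$J_a(x)=\frac1{r_\mu x}\sum_{n\in\mathbb Z}J^\mu_n\,z_a(x)^{-n},\qquad B_{ab}(x,x')=\delta_{\mu(a),\mu(b)}\,\partial_x\partial_{x'}\log\big(z_a(x)-z_b(x')\big).$$

For a product of currents, let $\mathrm{Wick}_B[\,\cdot\,]$ be the sum over all sets of disjoint pairs of factors, where each pair is replaced by $\hbar B$ and the remaining factors are normally ordered. We extend this operation linearly. Wick's formula says that an operator product of currents is the expansion of $\mathrm{Wick}_B$ in the region where the moduli of the arguments decrease from left to right.

The twisted modes $W_{i,k}$ are the coefficients of the generating field
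$$W(x,u)=\mathrm{Wick}_B\Big[\prod_{a=1}^r\big(u+J_a(x)\big)\Big]=\sum_{i=0}^r\sum_{k\in\mathbb Z}W_{i,k}\;x^{-k-i}u^{r-i}.\tag{2.1}$$
Only integer powers of $x$ occur, because monodromy permutes the factors. For $a\ne b$ in cycle $\mu$ we have $B_{ab}(x,x)=z_az_b/\big(r_\mu x(z_a-z_b)\big)^2$. Expanding (2.1) therefore gives exactly the sums over roots of unity that express the operators ${}^\sigma W_{i,k}$ in [BKS24, Section 2.2.3].

The operator $W_{i,k}$ has degree $i$. It is a combination of monomials in modes $J^{\mu_l}_{n_l}$ with $\sum_l n_l/r_{\mu_l}=k$. So it lies in $\widehat{\mathcal D}$ and tends to zero as $k\to+\infty$. Also $W_{0,k}=\delta_{k,0}$ and $W_{1,0}=\hbar^{1/2}\sum_\mu Q_\mu$.

Now take arbitrary scalars $F_{0,1}[\mu,n]$, $F_{\frac12,1}[\mu,n]$ and $F_{0,2}[\mu,n;\nu,l]=F_{0,2}[\nu,l;\mu,n]$. Conjugation by the corresponding dilaton shift and change of polarisation is the continuous automorphism $\Theta$ of $\widehat{\mathcal D}$ that fixes $J^\mu_n$ for $n\ge0$ and acts for $n>0$ by
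$$J^\mu_{-n}\longmapsto J^\mu_{-n}+F_{0,1}[\mu,n]+\hbar^{1/2}F_{\frac12,1}[\mu,n]+\sum_{\nu,\;l>0}F_{0,2}[\mu,n;\nu,l]\,\frac{J^\nu_l}{l}.\tag{2.2}$$
We set $H_{i,k}=\Theta(W_{i,k})$. Let $s_\mu\in\mathbb N^*\cup\{\infty\}$ be the least $n$ with $F_{0,1}[\mu,n]\neq0$. If it is finite, put $t_\mu=-F_{0,1}[\mu,s_\mu]/r_\mu$.

### 2.3 The main theorem

**Theorem 2.2** ([BKS24, Theorems 2.11 and 2.14])**.** *Let $d\ge2$ and $r_1/s_1\ge\dots\ge r_d/s_d$. Assume that*

1. *$r_1\equiv-1 \bmod s_1$, $\;s_\mu=1$ for $1<\mu<d$, and $r_d\equiv1\bmod s_d$. Only $s_d$ may be infinite, in which case $r_d=1$;*
2. *$t_\mu^{r_\mu}\ne t_\nu^{r_\nu}$ whenever $\mu\ne\nu$ and $(r_\mu,s_\mu)=(r_\nu,s_\nu)$;*
3. *$\sum_\mu Q_\mu=0$.*

*Put $\ell_+=(r_1+1)/s_1$, $\;\ell_-=(r_d-1)/s_d$ and $\lambda=(\ell_+^{\,s_1},r_2,\dots,r_{d-1},\ell_-^{\,s_d})$. Then the operators*
$$H_{i,k},\qquad i\in[r],\quad k\ge1-\lambda(i)+\delta_{i,1},$$
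*form an Airy structure.*

The index set is $I=I_\lambda\setminus\{(1,0)\}$. The parts of $\lambda$ sum to $r$, and the ordering of the $r_\mu/s_\mu$ makes $\lambda$ descending. In [BKS24] the last parts are written $\lfloor r_d/s_d\rfloor$. This differs from $\ell_-$ only if $s_d=1$, and it gives the same function $\lambda(i)$ on $[r]$. Theorem 2.11 there is the case where the $F_{0,1}[\mu,s_\mu]$ are the only non-zero scalars in (2.2).

## 3 Proof of Theorem 2.2

The proof has three steps.

(I) We show that the linear terms come from an isomorphism between two lattices, and we identify the second lattice in terms of $\lambda$ (Section 3.1).

(II) We construct $\Phi$ and show that it preserves the pole orders prescribed by $\lambda$ (Section 3.2.1).

(III) We show that $\Phi^{-1}$ makes the product of two fields regular on the diagonal, and we extract the commutators (Sections 3.2.2 and 3.2.3).

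### 3.1 The degree one condition

Let $N$ be a common multiple of the $r_\mu$. We work in $\mathbb C(\!(x^{1/N})\!)$, with the valuation normalised by $\operatorname{val}x=1$. For $\mu=\mu(a)$, put
$$\eta_a=\frac1{r_\mu}\sum_{n>0}F_{0,1}[\mu,n]\,z_a^n,\qquad \rho_a=\operatorname{val}\eta_a=\frac{s_\mu}{r_\mu},\qquad \kappa_i=\rho_1+\dots+\rho_{i-1}.$$
Then $0<\rho_1\le\dots\le\rho_r$. Only $\rho_r$ can be infinite, so $\kappa_1,\dots,\kappa_r$ are finite. We claim that
$$\operatorname{val}(\eta_a-\eta_b)=\rho_a\qquad\text{for }a<b.\tag{3.1}$$
This is clear if $\rho_a<\rho_b$. Suppose $\rho_a=\rho_b$, and let $\mu,\nu$ be the cycles of $a,b$. The fractions are reduced by hypothesis 1, so $(r_\mu,s_\mu)=(r_\nu,s_\nu)$. The leading terms $-t_\mu z_a^{s_\mu}$ and $-t_\nu z_b^{s_\mu}$ then differ, by coprimality if $\mu=\nu$ and by hypothesis 2 otherwise.

Let $\mathcal L=\bigoplus_\mu\mathbb C(\!(z)\!)$ and $\mathcal L_+=\bigoplus_\mu\mathbb C[\![z]\!]$. With $x$ acting as $z^{r_\mu}$ on the $\mu$th summand, $\mathcal L$ has dimension $r$ over $\mathbb C(\!(x)\!)$. For $\varphi\in\mathcal L$, let $\varphi_a$ be its $\mu(a)$th component evaluated at $z_a$. Define a $\mathbb C(\!(x)\!)$-linear map
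$$\mathsf M:\mathcal L\to\mathbb C(\!(x)\!)^r,\qquad(\mathsf M\varphi)_i=\sum_{a=1}^r\varphi_a\;\mathrm e_{i-1}\big((\eta_b)_{b\ne a}\big).$$
The sums lie in $\mathbb C(\!(x)\!)$ because they are invariant under monodromy.

**Lemma 3.1.** *The map $\mathsf M$ is bijective, and $\varphi\in\mathcal L_+$ if and only if $\operatorname{val}(\mathsf M\varphi)_i\ge\kappa_i$ for all $i$.*

*Proof.* The entries of the matrix $E_{ia}=x^{-\kappa_i}\,\mathrm e_{i-1}((\eta_b)_{b\neq a})$ have non-negative valuation. Its determinant is $x^{-\sum_i\kappa_i}\prod_{a<b}(\eta_a-\eta_b)$, which has valuation zero by (3.1). So $E$ is invertible over $\mathbb C[\![x^{1/N}]\!]$. This proves the equivalence and the injectivity of $\mathsf M$. Surjectivity follows by comparing dimensions. ∎

**Lemma 3.2.** *We have $\lceil\kappa_i\rceil=\lambda(i)-\delta_{i,1}$. Equivalently, $I=\{(i,k):k>-\kappa_i\}$.*

*Proof.* Both sides vanish for $i=1$. For $i\geq 2$, write $i-1=r_1+\dots+r_{\mu-1}+j$ with $j\in[r_\mu]$. Then $\kappa_i=s_1+\dots+s_{\mu-1}+js_\mu/r_\mu$.

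If $\mu=1$, then for $m\in[s_1]$
$$\kappa_i\le m\iff j\le m\ell_+-m/s_1\iff i\le m\ell_+\iff\lambda(i)\le m .$$

If $1<\mu<d$, both sides equal $s_1+\mu-1$.

If $\mu=d$, then $1\le j\le r_d-1$, so $s_d$ is finite and $j\le s_d\ell_-$. For $m\in[s_d]$
$$js_d/r_d\le m\iff j\le m\ell_-+m/s_d\iff j\le m\ell_- .$$
So both sides equal $s_1+d-2+\lceil j/\ell_-\rceil$. ∎

**Proposition 3.3.** *The family $(H_\alpha)_{\alpha\in I}$ satisfies the degree one condition.*

*Proof.* Write $\Theta=\Theta_1\Theta_0$, where $\Theta_0$ is the shift by $F_{0,1}$ alone. The automorphism $\Theta_1$ preserves degrees and fixes the derivatives, so it suffices to treat $\Theta_0$. This replaces $xJ_a(x)$ by $xJ_a(x)+\eta_a$, and (2.1) gives
$$\sum_k\Theta_0(W_{i,k})\,x^{-k}=\mathrm e_i(\eta_1,\dots,\eta_r)+\sum_{\mu,\;n\in\mathbb Z}(\mathsf M\varphi^{\mu,n})_i\;J^\mu_n+\mathcal O(2).\tag{3.2}$$
Here $\varphi^{\mu,n}$ is $z^{-n}/r_\mu$ in the $\mu$th summand of $\mathcal L$.

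Take the coefficient of $x^{-k}$ with $k>-\kappa_i$. The first term does not contribute, because its valuation is at least $\kappa_i$. By Lemma 3.1, neither do the terms with $n\le0$. The remaining coefficients form the matrix of the isomorphism
$$\mathcal L/\mathcal L_+\;\xrightarrow{\ \sim\ }\;\bigoplus_{i=1}^r\mathbb C(\!(x)\!)\big/x^{\lceil\kappa_i\rceil}\mathbb C[\![x]\!]$$
induced by $\mathsf M$. The basis on the left is $(\varphi^{\mu,n})_{(\mu,n)\in A}$. The basis on the right consists of monomials, and it is indexed by $I$ by Lemma 3.2. ∎

### 3.2 The subalgebra condition

In this subsection $\lambda$ is any descending partition of $r$, and the hypotheses of Theorem 2.2 play no role. For an index $\alpha=(i,k)$ with $0\le i\le r$, we write $k_\alpha=k$.

**Proposition 3.4.** *For $\alpha,\beta\in I_\lambda$ there are $c^{\gamma\delta}_{\alpha\beta}\in\mathbb C[\hbar]$ such that*
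$$[W_\alpha,W_\beta]=\hbar\sum_{\delta\in I_\lambda}\ \sum_{\gamma\,:\;k_\gamma=k_\alpha+k_\beta-k_\delta}c^{\gamma\delta}_{\alpha\beta}\,W_\gamma W_\delta .$$

Put $\xi=x-x'$ and $K=\mathbb C[\hbar,x^{\pm1},x'^{\pm1},\xi^{-1}]$. Let $V\subset K[u,v]$ be the free $K$-module of polynomials of degree at most $r$ in each of $u$ and $v$. We call $f\in V$ *symmetric* if it is invariant under the exchange $(x,u)\leftrightarrow(x',v)$, and *Laurent* if it has no pole along $\xi=0$.

Put $\pi(j)=j-\lambda(j)$. Let $V_\lambda$ be the set of $f\in V$ such that, for each $j$, the coefficient of $v^{r-j}$ has a pole of order at most $\pi(j)$ along $x'=0$.

#### 3.2.1 A determinant

For $P(u)=u^r+w_1u^{r-1}+\dots+w_r$, let $L_P(x)$ be the $r\times r$ matrix with entries
$$(L_P)_{1,i}=x^{\pi(i)}w_i,\qquad (L_P)_{i+1,i}=-x^{\pi(i)-\pi(i+1)},$$
and zeros elsewhere. Since $\pi(1)=0$, it is a companion matrix conjugated by $\operatorname{diag}(x^{-\pi(i)})$. Hence $\det(u+L_P(x))=P(u)$.

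Let $P'(v)$ be a second monic polynomial of degree $r$, with coefficients $w'_j$. We define a $K$-linear map $\Phi:V\to V$ by
$$\boxed{\;\Phi\big(P(u)P'(v)\big)=\det\Big(\big(u+L_P(x)\big)\big(v+L_{P'}(x')\big)+\frac{\hbar}{\xi^2}\Big).\;}\tag{3.3}$$
To see that this makes sense, write the right-hand side as
$$\det\begin{pmatrix}u+L_P(x)&\hbar\xi^{-2}\\-1&v+L_{P'}(x')\end{pmatrix}.$$
The $w_i$ occur in only one row, and the $w'_j$ in only one other. So the determinant equals $\sum_{i,j=0}^rw_iw'_j\Phi_{ij}$, with $w_0=w'_0=1$ and unique $\Phi_{ij}\in V$. We set $\Phi(u^{r-i}v^{r-j})=\Phi_{ij}$.

Give $u,v$ *weight* $1$, give $x,x'$ weight $-1$, and give $\hbar$ weight $0$.

**Lemma 3.5.** *The map $\Phi$ commutes with the exchange and is the identity modulo $\hbar$. It has an inverse $1+\hbar T$, where $T:V\to V$ is $K$-linear, preserves weights, and satisfies $T(V_\lambda)\subseteq V_\lambda$.*

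*Proof.* The first sentence follows from the identity $\det(XY+c)=\det(YX+c)$ and from setting $\hbar=0$ in (3.3).

The substitution $x\mapsto bx$, $w_i\mapsto c^iw_i$ turns $L_P$ into $c\,gL_Pg^{-1}$, where $g=\operatorname{diag}(b^{-\pi(i)}c^{-i})$. Hence $\Phi$ commutes with the rescaling
$$(x,x',u,v,\hbar)\longmapsto(bx,\,bx',\,cu,\,cv,\,b^2c^2\hbar).$$
Taking $b=1/c$ shows that $\Phi$ preserves weights. Taking $b=1$ shows that $1-\Phi$, being divisible by $\hbar$, lowers the total degree in $u,v$. So it is nilpotent, and $\Phi^{-1}=1+\hbar T$ with $\hbar T=\sum_{n\ge1}(1-\Phi)^n$. It remains to prove that $\Phi(V_\lambda)\subseteq V_\lambda$.

Over $\mathbb C[\hbar,x^{\pm1},x',\xi^{-1}]$, the module $V_\lambda$ is generated by the products $PP'$ with $w_i\in\mathbb C$ and $w'_j\in\mathbb C\,x'^{-\pi(j)}$. The difference $\pi(i+1)-\pi(i)$ is $1$ if $i$ and $i+1$ lie in the same block, and $0$ otherwise. So for such $P'$ we have $L_{P'}(x')=\mathsf N/x'+\text{const}$, where $\mathsf N$ is strictly triangular and block diagonal for the blocks of $\lambda$. Factoring $u+L_P(x)$ out of (3.3) gives
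$$\Phi(PP')=P(u)\,\det\big(v+\mathsf N/x'+S\big),\qquad S=\text{const}+\hbar\xi^{-2}\big(u+L_P(x)\big)^{-1}.$$
The matrix $S$ is independent of $v$ and regular along $x'=0$.

The coefficient of $v^{r-j}$ in the last determinant is the sum of the principal $j\times j$ minors of $\mathsf N/x'+S$. Because $\lambda$ is descending, any $j$ indices meet at least $\lambda(j)$ blocks. The corresponding submatrix of $\mathsf N$ has a zero row in each block that is met. So at most $j-\lambda(j)=\pi(j)$ rows of the minor have a pole along $x'=0$, and these poles are simple. ∎

#### 3.2.2 The pole on the diagonal

Let $\mathscr O$ be the ring of polynomials in $\hbar$ whose coefficients are germs of holomorphic functions of $(x,x')$ at $(1,1)$. Inside $\mathscr O[\xi^{-1}][u,v]$, which contains $V$, consider the subring
$$R=\mathscr O[p,q,\theta],\qquad p=u+v,\quad q=uv+\frac\hbar{\xi^2},\quad\theta=\xi u .$$
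It is chosen because of the following identity, valid for any scalar or matrix function $L$:
$$\big(u+L(x)\big)\big(v+L(x')\big)+\frac\hbar{\xi^2}=q+p\,L(x)-\theta\,\frac{L(x)-L(x')}{x-x'}+L(x)L(x').\tag{3.4}$$
We apply it first to the matrices $L_P$ and then to the currents.

**Lemma 3.6.** *If $G\in V\cap R$ is symmetric, then $\Phi^{-1}G$ is symmetric and Laurent.*

*Proof.* We make three observations.

(a) *If $f\in R$, then $f|_{\hbar=0}$ has no pole along $\xi=0$.* Indeed, this holds for the generators of $R$.

(b) *If $f\in V$ and $\hbar f\in R$, then $f\in R$.* Since $\theta^2=\xi p\theta-\xi^2q+\hbar$, the ring $R$ is the $\mathscr O$-span of the monomials $p^mq^n$ and $p^mq^n\theta$. These form a basis of $\mathscr O[\xi^{-1}][u,v]$ over $\mathscr O[\xi^{-1}]$, because $1,u$ is a basis over the symmetric polynomials in $u,v$. So $f\in R$ means that the coordinates of $f$ have no pole. Multiplication by $\hbar$ does not affect this.

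(c) *If $f\in V$ is symmetric and Laurent, then $\Phi f\in R$.* A symmetric square is spanned by the squares of the vectors outside any given hyperplane. So we may assume that $f=P(x,u)P(x',v)$, where $P\in\mathbb C[x^{\pm1}][u]$ has a coefficient $w_0(x)$ of $u^r$ with $w_0(1)\neq0$. Then $\Phi f$ is $w_0(x)w_0(x')$ times the determinant of (3.4) for $L=L_{P/w_0}$. This $L$ is holomorphic at $x=1$, so all entries of (3.4) lie in $R$.

Now write $\Phi^{-1}G=\sum_n\hbar^nf_n$, a finite sum with each $f_n$ independent of $\hbar$. Each $f_n$ is symmetric by Lemma 3.5. Suppose that $f_m$ is Laurent for all $m<n$. By (c),
$$\hbar^n\,\Phi(f_n+\hbar f_{n+1}+\cdots)=G-\sum_{m<n}\hbar^m\,\Phi f_m\in R .$$
By (b) we may divide by $\hbar^n$. Setting $\hbar=0$ and using (a) shows that $f_n$ is Laurent. ∎

Consider now
$$\mathcal F=\mathrm{Wick}_B\Big[\prod_{a=1}^r\big(u+J_a(x)\big)\big(v+J_a(x')\big)\Big].$$
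By Wick's formula, its expansion for $|x'|<|x|$ is the operator product $W(x,u)W(x',v)$. By a *component* of $\mathcal F$ we mean the coefficient of a normally ordered monomial in the $J^\mu_n$. Here we treat the zero modes as central indeterminates, and substitute $\hbar^{1/2}Q_\mu$ for them only at the end.

**Lemma 3.7.** *Every component of $\mathcal F$ is a symmetric element of $V\cap R$.*

*Proof.* Symmetry follows from $B_{ab}(x,x')=B_{ba}(x',x)$. Within a cycle, $z_a(x)-z_b(x')$ divides $\xi$. So $\xi^2B_{ab}(x,x')$ is a Laurent polynomial in $x^{1/N}$ and $x'^{1/N}$. For $a\ne b$, the function $B_{ab}(x,x)$ is a multiple of $x^{-2}$. Monodromy in either variable only permutes the factors of $\mathcal F$, so fractional powers cancel and the components lie in $V$.

Write $B_{ab}=\delta_{ab}\,\xi^{-2}+B^{\rm reg}_{ab}$. The function $B^{\rm reg}_{ab}$ is holomorphic at $(1,1)$. Indeed, $(z_a(x)-z_a(x'))/\xi$ is holomorphic and non-zero there, and so is $z_a(x)-z_b(x')$ for distinct sheets of one cycle. Performing the contractions by $\delta_{ab}\,\xi^{-2}$ first, we get
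$$\mathcal F=\mathrm{Wick}_{B^{\rm reg}}\Big[\prod_{a=1}^r\Big(\big(u+J_a(x)\big)\big(v+J_a(x')\big)+\frac\hbar{\xi^2}\Big)\Big].$$
By (3.4), the product is a polynomial in $p,q,\theta$ and the fields
$$J_a(x),\qquad J_a(x'),\qquad \frac{J_a(x)-J_a(x')}{x-x'}.$$
The coefficient of each mode in these fields lies in $\mathscr O$. So does the contraction of any two of them, since it is obtained from $\hbar B^{\rm reg}$ by evaluating, or taking a divided difference, in each argument. As $\mathrm{Wick}_{B^{\rm reg}}$ is multilinear in the fields, every component lies in $R$. ∎

#### 3.2.3 The commutation relation

*Proof of Proposition 3.4.* For $\alpha=(i,k)$, put $m_\alpha=x^{-k-i}u^{r-i}$ and $m'_\alpha=x'^{-k-i}v^{r-i}$. Both have weight $r+k$. For $f\in V$, let $f_{\alpha\beta}$ be the coefficient of $m_\alpha m'_\beta$ in the Laurent expansion of $f$ at $x'=0$. Thus $\mathcal F_{\alpha\beta}=W_\alpha W_\beta$.

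Set $T^{\gamma\delta}_{\alpha\beta}=\big(T(m_\gamma m'_\delta)\big)_{\alpha\beta}\in\mathbb C[\hbar]$. The map $T$ is a matrix over $K$, and expansion is a ring homomorphism $K\to\mathbb C[\hbar,x^{\pm1}](\!(x')\!)$. Hence $(Tf)_{\alpha\beta}=\sum_{\gamma,\delta}T^{\gamma\delta}_{\alpha\beta}f_{\gamma\delta}$, and this sum is finite.

By Lemmas 3.6 and 3.7, each component of $(1+\hbar T)\mathcal F$ is a symmetric Laurent polynomial. Such a polynomial is its own expansion, so its $(\alpha,\beta)$ and $(\beta,\alpha)$ coefficients agree. This gives, component by component,
$$[W_\alpha,W_\beta]=\hbar\sum_{\gamma,\delta}\big(T^{\gamma\delta}_{\beta\alpha}-T^{\gamma\delta}_{\alpha\beta}\big)\,W_\gamma W_\delta .\tag{3.5}$$
Since $T$ preserves weights, only terms with $k_\gamma+k_\delta=k_\alpha+k_\beta$ occur.

Now let $\alpha,\beta\in I_\lambda$ and $\delta=(j,l)$. If $l+\lambda(j)\le0$, then $m_\gamma m'_\delta\in V_\lambda$, so $T(m_\gamma m'_\delta)\in V_\lambda$. An element of $V_\lambda$ has no non-zero coefficient whose second index is in $I_\lambda$. Hence both coefficients in (3.5) vanish. If $l+\lambda(j)>0$, then either $\delta\in I_\lambda$, or $j=0$ and $W_\delta=0$. So only $\delta\in I_\lambda$ contribute. The sum converges in $\widehat{\mathcal D}$ because $(W_\delta)_{\delta\in I_\lambda}$ is filtered. ∎

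**Example 3.8.** Let $r=2$ and $\lambda=(2)$, and write $W(x,u)=u^2+W_1(x)u+W_2(x)$. The coefficient of $u^0v^0$ in $\Phi^{-1}\mathcal F$ is
$$W_2(x)W_2(x')+\frac{\hbar}{\xi^2}\Big(\frac x{x'}W_2(x)+\frac{x'}xW_2(x')-W_1(x)W_1(x')\Big)+\frac{\hbar^2}{\xi^4}.$$
For $k,l\ge0$, relation (3.5) reads
$$[W_{2,k},W_{2,l}]=\hbar(l-k)W_{2,k+l}+\hbar\sum_{n>0}n\big(W_{1,k-n}W_{1,l+n}-W_{1,l-n}W_{1,k+n}\big).$$

### 3.3 End of the proof

*Proof of Theorem 2.2.* The index $k$ is bounded below on $I$, and $H_{i,k}\to0$ as $k\to+\infty$. So the family is filtered. The degree one condition is Proposition 3.3.

Apply $\Theta$ to Proposition 3.4. By hypothesis 3 we have $H_{1,0}=0$, so for $\alpha,\beta\in I$
$$[H_\alpha,H_\beta]=\hbar\sum_{\delta\in I}f^\delta_{\alpha\beta}H_\delta,\qquad f^\delta_{\alpha\beta}=\sum_{\gamma\,:\;k_\gamma=k_\alpha+k_\beta-k_\delta}c^{\gamma\delta}_{\alpha\beta}\,H_\gamma .$$
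For fixed $\delta$, the index $k_\gamma$ exceeds any given bound for all but finitely many $(\alpha,\beta)$. Hence $(f^\delta_{\alpha\beta})_{\alpha,\beta}$ is filtered. ∎

**Remark 3.9.** The same proof covers a single cycle with $Q_1=0$ and $r\equiv\pm1\bmod s$, which is [BBCCN24, Theorem 4.9]. Only Lemma 3.2 used $d\ge2$. If $r=s\ell_+-1$, its first case gives $\lambda=(\ell_+^{\,s-1},\ell_+-1)$. If $r=s\ell_-+1$, its last case gives $\lambda=(\ell_-+1,\ell_-^{\,s-1})$. Both partitions are descending.

## 4 Topological recursion on singular curves

### 4.1 Spectral curves and partition functions

Let $\tilde C$ be a smooth, possibly disconnected curve, such as the normalisation of a singular spectral curve. Equip it with meromorphic functions $x,y$, the form $\omega_{0,1}=y\,\mathrm dx$, a meromorphic form $\omega_{\frac12,1}$, and a fundamental bidifferential $\omega_{0,2}$. Let $\mathfrak a\subset\tilde C$ be a finite set, divided into *clusters* on each of which $x$ takes a single finite value.

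Near a cluster we subtract that value from $x$ and choose coordinates with $x=z^{r_\mu}$ at its points $\mu$. We assume expansions
$$\omega_{0,1}=\sum_{n>0}F_{0,1}[\mu,n]\,z^{n-1}\mathrm dz,\qquad\omega_{\frac12,1}=Q_\mu\frac{\mathrm dz}z+\sum_{n>0}F_{\frac12,1}[\mu,n]\,z^{n-1}\mathrm dz,$$
$$\omega_{0,2}=\Big(\frac{\delta_{\mu\nu}}{(z-z')^2}+\sum_{n,l>0}F_{0,2}[\mu,n;\nu,l]\,z^{n-1}z'^{\,l-1}\Big)\mathrm dz\,\mathrm dz'.$$
We also assume that each cluster satisfies the hypotheses of Theorem 2.2 or Remark 3.9. This includes the admissible curves of [BKS24, Section 5.4], where one first subtracts from $y$ its value at a regularly admissible point.

Take one field (2.1) for each cluster, and define $\Theta$ by (2.2) with $\mu,\nu\in\mathfrak a$. Fields of different clusters commute, and $\Theta_1$ does not affect the linear terms. So all the selected modes together form an Airy structure.

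We now use the theorem of Kontsevich and Soibelman [KS18, Theorem 2.4.2], in the version allowing half-integer genus [BBCCN24, Proposition 2.20]. It states that an Airy structure admits a unique series with symmetric coefficients
$$F=\sum_{\substack{g\in\frac12\mathbb Z_{\ge0},\ n\ge1\\2g-2+n>0}}\frac{\hbar^{g-1}}{n!}\sum_{\mathbf a_1,\dots,\mathbf a_n}F_{g,n}[\mathbf a_1,\dots,\mathbf a_n]\,x_{\mathbf a_1}\cdots x_{\mathbf a_n}$$
such that $e^{-F}H_\alpha e^F\cdot1=0$ for all $\alpha$. Since $(\tilde H_{\mathbf a})$ is filtered, induction on $2g-2+n$ shows that each $F_{g,n}$ has finitely many non-zero coefficients.

### 4.2 Loop equations and the recursion

For $\mathbf a=(\mu,n)$, put
$$\psi_{\mathbf a}(w)=\operatorname*{Res}_{z=\mu}\Big(\int_\mu^z\omega_{0,2}(\cdot,w)\Big)\frac{\mathrm dz}{z^{n+1}} .$$
Its only pole is at $\mu$, with principal part $z^{-n-1}\mathrm dz$. A *family of correlators* completes $\omega_{0,1},\omega_{\frac12,1},\omega_{0,2}$ by symmetric differentials $\omega_{g,n}$, for $2g-2+n>0$, that are finite combinations of products $\prod_j\psi_{\mathbf a_j}(w_j)$. This last requirement is the projection property.

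Let $\mathfrak f$ be a fibre of $x$ near a cluster, of size $r$, and fix points $w_1,\dots,w_n$ away from $\mathfrak a$. For $Z\subseteq\mathfrak f$, set
$$\mathcal W_{g,n}(Z)=\sum\ \prod_{Y\in\mathbf Y}\omega_{g_Y,|Y|+|N_Y|}(Y,w_{N_Y}).$$
The sum runs over set partitions $\mathbf Y$ of $Z$, decompositions $[n]=\bigsqcup_YN_Y$, and genera with $|Z|+\sum_Y(g_Y-1)=g$. Let $\mathcal W'_{g,n}$ be the same sum without the terms containing $\omega_{0,1}$. Define $h_i\in\mathbb C(\!(x)\!)$ by
$$\sum_{Z\subseteq\mathfrak f,\ |Z|=i}\mathcal W_{g,n}(Z)=h_i(x)\Big(\frac{\mathrm dx}x\Big)^i .$$
The *abstract loop equations* require $\operatorname{val}h_i\ge\lambda(i)$ at every cluster, whenever $2g-1+n>0$. The $\psi_{\mathbf a}$ have no residues, so $h_1$ has no constant term. By Lemma 3.2 the loop equations are therefore equivalent to $\operatorname{val}h_i\ge\kappa_i$.

**Corollary 4.1** ([BKS24, Theorem 5.23])**.** *Exactly one family of correlators satisfies the abstract loop equations, namely $\omega_{g,n}=\sum F_{g,n}[\mathbf a_1,\dots,\mathbf a_n]\prod_j\psi_{\mathbf a_j}(w_j)$. It is computed by*
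$$\omega_{g,n+1}(w_0,w_{[n]})=-\sum_{\mu\in\mathfrak a}\operatorname*{Res}_{z=\mu}\Big(\int_\mu^z\omega_{0,2}(\cdot,w_0)\Big)\sum_{\emptyset\ne Z\subseteq\mathfrak f\setminus\{z\}}\frac{\mathcal W'_{g,n}(\{z\}\cup Z)}{\prod_{z'\in Z}\big((y(z')-y(z))\,\mathrm dx\big)},\tag{4.1}$$
*where $\mathfrak f$ is the local fibre through $z$. In particular, this recursion produces symmetric differentials.*

*Proof. Existence.* At a point $z$ of sheet $a$, formula (2.2) gives
$$\Theta\big(J_a(x)\big)\mathrm dx=\omega_{0,1}(z)+\hbar^{1/2}\omega_{\frac12,1}(z)+X(z)+\hbar D(z),$$
where $X(z)=\sum_{n>0}nx^\mu_nz^{n-1}\mathrm dz$ and $D(z)=\sum_{\mathbf a}\psi_{\mathbf a}(z)\,\partial_{x_{\mathbf a}}$. Since $[D(w),X(z)]=\omega_{0,2}(w,z)$, these currents have contraction $\hbar\,\omega_{0,2}$. Wick's formula and the Leibniz rule give
$$\sum_k\big(e^{-F}H_{i,k}\,e^F\cdot1\big)\,x^{-k}\Big(\frac{\mathrm dx}x\Big)^i=\sum_{Z\subseteq\mathfrak f,\ |Z|=i}\ \sum_{\mathbf Y}\ \prod_{Y\in\mathbf Y}C(Y).$$
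Here $C(Y)$ is $\hbar^{|Y|}\big(\prod_{z\in Y}D(z)\big)F$, plus $\omega_{0,1}+\hbar^{1/2}\omega_{\frac12,1}+X$ if $|Y|=1$, and plus $\hbar\,\omega_{0,2}$ if $|Y|=2$.

Apply $D(w_1)\cdots D(w_n)$ and set all $x_{\mathbf a}$ to zero. A factor $C(Y)$ that receives the derivatives indexed by $N_Y$ becomes $\sum_{g_Y}\hbar^{|Y|+g_Y-1}\omega_{g_Y,|Y|+|N_Y|}(Y,w_{N_Y})$. So the coefficient of $\hbar^g$ on the right is $h_i\,(\mathrm dx/x)^i$. On the left, the terms with $k>-\kappa_i$ vanish. This proves the loop equations.

*Recursion and uniqueness.* Take any family of correlators. By Lemma 3.1, $(h_1,\dots,h_r)=\mathsf M\varphi$ for a unique $\varphi\in\mathcal L$, and the loop equations say that $\varphi\in\mathcal L_+$. We compute $\sum_ih_i\,(\mathrm dx/x)^i(u\,\mathrm dx)^{r-i}$ in two ways: from $h=\mathsf M\varphi$ with $\eta=xy$, and by separating the factors $\omega_{0,1}$ in $\mathcal W_{g,n}$. This gives
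$$\sum_{z\in\mathfrak f}\varphi(z)\frac{\mathrm dx}x\prod_{z'\in\mathfrak f\setminus\{z\}}\big((u+y(z'))\,\mathrm dx\big)=\sum_{\emptyset\neq Z\subseteq\mathfrak f}\mathcal W'_{g,n}(Z)\prod_{z'\in\mathfrak f\setminus Z}\big((u+y(z'))\,\mathrm dx\big).$$
Setting $u=-y(z)$ and dividing, we find
$$\varphi(z)\frac{\mathrm dx}x=\omega_{g,n+1}(z,w_{[n]})+\sum_{\emptyset\ne Z\subseteq\mathfrak f\setminus\{z\}}\frac{\mathcal W'_{g,n}(\{z\}\cup Z)}{\prod_{z'\in Z}\big((y(z')-y(z))\,\mathrm dx\big)}.$$
So the loop equations hold if and only if the right-hand side has at most simple poles on $\mathfrak a$. This is the master loop equation of [BKS24].

When they hold, multiply by $\int_\mu^z\omega_{0,2}(\cdot,w_0)$, which vanishes at $\mu$, and sum the residues over $\mathfrak a$. The left-hand side gives zero. By the projection property, the first term on the right gives $\omega_{g,n+1}(w_0,w_{[n]})$. We obtain (4.1), which determines the family by induction on $2g-2+n$. ∎
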